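\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\nin}[1]{\|#1\|_{\rm in}}
\newcommand{\nout}[1]{\|#1\|_{\rm out}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[Low-energy mode stability for slightly supercritical NLS]{A short proof of low-energy mode stability for self-similar blowup of slightly supercritical NLS}
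\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearization of $i\pa_tu+\Delta u+|u|^{p-1}u=0$ at the self-similar profiles of Bahri, Martel and Rapha\"el, for $d\ge1$ and $0<s_c=\frac d2-\frac2{p-1}\ll1$. Z.~Li proved that its unstable eigenvalues near the origin all come from symmetries. We give a short proof of this theorem which constructs no eigenfunction and uses no Jost function, special function or expansion in spherical harmonics. Compactness and symplectic orthogonality show that an additional unstable eigenvalue would be exponentially small. The linearized mass balance then places it in the stable region. The sign in this balance comes from a monotonicity property of the modulus of the profile.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and background}
Let $d\ge1$. This paper concerns the focusing equation
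\begin{equation}\tag{NLS}\label{NLS}
i\pa_tu+\Delta u+|u|^{p-1}u=0,\qquad x\in\RR^d,
\end{equation}
for $p$ slightly larger than the mass-critical power $p_0=1+\frac4d$. We write
\[
\alpha=\frac2{p-1},\qquad s_c=\frac d2-\alpha,\qquad \Lambda=\alpha+x\cdot\nabla,
\]
so that $0<s_c\ll1$.

\medskip\noindent\textit{Self-similar profiles.}
Merle, Rapha\"el and Szeftel \cite{MRS} found, in low dimensions, an open set of data which blow up at the self-similar rate. Exactly self-similar solutions of \eqref{NLS} correspond to solutions of
\begin{equation}\label{profile}
\Delta Q_b-Q_b+ib\Lambda Q_b+|Q_b|^{p-1}Q_b=0,\qquad b>0.
\end{equation}
In every dimension, Bahri, Martel and Rapha\"el \cite{BMR} constructed a parameter $b=b(s_c)$ and a radial solution $Q_b$ of finite energy. As $s_c\to0$, the parameter $b$ tends to $0$ and $Q_b$ tends to the ground state $Q$, the positive radial $H^1$ solution of $\Delta Q-Q+Q^{p_0}=0$.

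\medskip\noindent\textit{The linearized operator.}
In self-similar variables, the linearized flow at $Q_b$ is $e^{it\calH_b}$, where $\calH_b=\calA+V$ and
\begin{equation}\label{Hb}
\calA=(\Delta-1)\sigma_3+ib\Lambda,\qquad
V=\begin{pmatrix}W_{1,b}&W_{2,b}\\-\overline{W_{2,b}}&-W_{1,b}\end{pmatrix}.
\end{equation}
Here $\sigma_3={\rm diag}(1,-1)$, $W_{1,b}=\frac{p+1}2|Q_b|^{p-1}$ and $W_{2,b}=\frac{p-1}2|Q_b|^{p-3}Q_b^2$. On $(\dot H^\sigma)^2$ the essential spectrum is the line $\Im z=b(\sigma-s_c)$, and the eigenvalues below this line are called unstable. Li \cite{Li0} showed that $Q_b$ is asymptotically stable provided that all unstable modes are generated by phase rotation, translation and scaling. This property is known as mode stability.

\medskip\noindent\textit{Earlier work on mode stability.}
For $d=1$, Chapman, Kavousanakis, Charalampidis, Kevrekidis and Kevrekidis \cite{CKCKK} computed the spectrum numerically and by formal asymptotics. Li proved mode stability in a fixed neighborhood of the origin for all $d$ in \cite{Li1}, and outside that neighborhood for $d\le10$ in \cite{Li2}. The first problem is delicate because a stable eigenvalue lies at distance about $b^{-3}e^{-\pi/b}$ from the eigenvalue $0$. The proof in \cite{Li1}, the only one we know of, builds fundamental solutions in each spherical class from Bessel and complex Airy functions. It then constructs two bifurcated eigenfunctions by matched asymptotics, and counts the zeros of a Jost function, following an idea of Perelman \cite{Per}.

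\subsection{Main result}
We give a new proof of \cite[Theorem 1.1]{Li1}.

\begin{theorem}[Low-energy mode stability]\label{main}
Let $d\ge1$. There are $s_c^*(d)>0$ and $\delta(d)>0$ with the following property. Let $0<s_c<s_c^*(d)$, let $b,Q_b$ be given by \cite{BMR}, and suppose that
\[
0<\sigma-s_c\le\epsilon^*(s_c):=\frac{\|Q\|_{L^2}^2}{4\|xQ\|_{L^2}^2}\,b^{-3}s_c .
\]
Then
\[
\sigma_{\rm disc}\big(\calH_b\big|_{(\dot H^\sigma(\RR^d))^2}\big)\cap\{z\in\CC:\Im z<b(\sigma-s_c),\ |z|\le\delta\}=\{0,-bi,-2bi\},
\]
and the Riesz projections at $0$, $-bi$, $-2bi$ have ranks $1$, $d$, $1$ respectively.
\end{theorem}

\noindent\textit{Comments on Theorem \ref{main}.}

\medskip\noindent\textit{1. Inputs.}
Besides textbook analysis, we use the main theorem of \cite{BMR} and the nondegeneracy of $Q$. Both are recalled in Section \ref{secprel}. No result of \cite{Li0,Li1,Li2} is used. In particular, the pointwise bounds on $Q_b$ that we need are proved here.

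\medskip\noindent\textit{2. Comparison with \cite{Li1}.}
The statement there asserts the existence of some small $\epsilon^*(s_c)>0$, and its proof gives the same order $b^{-3}s_c$ as ours. That paper also obtains the existence and asymptotics of two stable eigenvalues, and describes the spectrum slightly above the essential spectrum. These further results are not part of the theorem, and we do not recover them.

\medskip\noindent\textit{3. Origin of the tools.}
Symplectic orthogonality to the symmetry modes is the basis of modulation theory \cite{Wei}, and an approximate version appears in \cite{Li2} for eigenvalues away from the origin. The explicit group $e^{it\calA}$ comes from \cite{Car,Li0}, and its decay in $\dot H^s$ is exploited in \cite{Li0}. The weighted estimate in Lemma \ref{lemloc} is of Agmon's type \cite{Agm}. The principle that the outgoing mass flux stabilizes $b$ is central to \cite{SS,MRS}, and \cite{CKCKK} computes the small eigenvalue formally from a solvability condition. Lemma \ref{lemprofile} is inspired by the classical monotonicity theorems for the modulus of solutions of linear second order equations, see Hartman \cite{Har}. Our contribution is to combine these ideas so that a one-sided bound on the flux is enough, and to obtain that bound from monotonicity.

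\subsection{Outline of proof}
Let $S_b$ be the $(d+2)$-dimensional space of symmetry modes. We suppose that $(\calH_b-\lambda)Z\in S_b$ for some $Z\notin S_b$ and some $\lambda$ in the region of the theorem, along a sequence $s_c\to0$.

\step{\textbf{Step 1. The profile.}}
Section \ref{secode} shows that $r^{\frac{d-1}2}|Q_b|$ decreases outside a fixed ball. A single Lyapunov function covers both sides of the turning point $r=2/b$.

\step{\textbf{Step 2. Localization.}}
The resolvent of $\calA$ has norm $O(b^{-1})$ on $\dot H^1$, while the elliptic region $r\le1/b$ gives a gain $e^{-c/b}$. Hence $Z$ is controlled by its restriction to a fixed ball (Section \ref{seclin}). This treats all spherical classes at once.

\step{\textbf{Step 3. Reduction.}}
In Section \ref{secred} we let $s_c\to0$ modulo $S_b$. Pairing with the symmetry modes leaves one possibility: $\lambda=O(e^{-c/b})$, and the equation $(\calH_b-\lambda)Y=(Q_b,-\overline{Q_b})$ has a radial solution whose linearized mass is asymptotic to $-\frac12b^2\|xQ\|_{L^2}^2$.

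\step{\textbf{Step 4. The sign.}}
The linearized mass times $\lambda+2ibs_c$ equals a flux. In Section \ref{secsign} we divide $Y$ by the profile and obtain the sign of this flux from Step 1. It follows that $\Im\lambda>b\epsilon^*$, a contradiction.

\subsection{Notations}
We write $r=|x|$, $\la x\ra=(1+r^2)^{1/2}$, $a_+=\max\{a,0\}$, $B_R=\{r<R\}$, $\|\cdot\|=\|\cdot\|_{L^2(\RR^d)}$, and
\[
\ell=\ell(r)=\min\{r,1/b\}.
\]
A prime denotes $\pa_r$, and for $d=1$ radial means even. The components of a vector are $Z=(Z^1,Z^2)$. We always take $s_c$ small in terms of $d$, and $o(1)$ refers to $s_c\to0$. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $s_c$, $\sigma$ or $\lambda$. The same holds for $c>0$, which may decrease from line to line. In the qualitative bounds $\lesssim_b$ and $O_b(\cdot)$, dependence on these parameters is allowed.

\part{Preparation}

\section{Preliminaries}\label{secprel}

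\subsection{Linearization around the ground state}
Let $\calH_0$ be the operator \eqref{Hb} with $b=0$, $p=p_0$ and $Q_0:=Q$, acting on $(L^2)^2$. With $L_+=-\Delta+1-p_0Q^{p_0-1}$ and $L_-=-\Delta+1-Q^{p_0-1}$, we have
\[
\calH_0(f+g,f-g)=(-L_+f-L_-g,\ L_+f-L_-g).
\]
The function $Q$ and its derivatives decay exponentially, and by \cite{Wei,Kwo} (see also \cite[Section 2.1]{CGNT})
\begin{equation}\label{nondeg}
\ker L_-=\CC Q,\qquad\ker L_+={\rm span}\{\pa_jQ\}_{1\le j\le d}.
\end{equation}
The operator $\calH_0$ is a bounded, relatively compact perturbation of the self-adjoint operator $(\Delta-1)\sigma_3$, whose resolvent set is connected and contains $0$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, we can fix $\delta=\delta(d)\in(0,\frac18]$ such that
\begin{equation}\label{gap}
\calH_0\text{ has no eigenvalue in }\{0<|z|\le\delta\}.
\end{equation}

For $b\ge0$ and $1\le j\le d$, define the symmetry modes
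\[
\Theta_b=(Q_b,-\overline{Q_b}),\qquad\Xi_b=\tfrac12(\Lambda Q_b,\overline{\Lambda Q_b}),\qquad\Gamma_{j,b}=(\pa_jQ_b,\overline{\pa_jQ_b}),
\]
and let $S_b$ be their complex span. For $b=0$ they are linearly independent on every ball $B_R$. Equation \eqref{profile}, together with its images under $\Lambda+2$ and $\pa_j$, gives
\begin{equation}\label{modes}
\calH_b\Theta_b=0,\qquad(\calH_b+2ib)\Xi_b=\Theta_b,\qquad(\calH_b+ib)\Gamma_{j,b}=0.
\end{equation}
So for $b>0$, the space $S_b$ is spanned by the eigenfunctions
\begin{equation}\label{basis}
\Theta_b,\quad\Gamma_{j,b},\quad\Theta_b-2ib\,\Xi_b,\qquad\text{with eigenvalues }0,\ -ib,\ -2ib.
\end{equation}
For $b=0$, we combine \eqref{nondeg} with $L_-(r^2Q)=-4\Lambda Q$ and $L_-(x_jQ)=-2\pa_jQ$ to get
\begin{equation}\label{chain}
\ker\calH_0\subset S_0,\qquad\calH_0\big(\tfrac18r^2\Theta_0\big)=\Xi_0,\qquad\calH_0\big(\tfrac12x_j\Theta_0\big)=\Gamma_{j,0}.
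\end{equation}

\subsection{The self-similar profile}
We need the following part of \cite[Theorem 1]{BMR}.\footnote{The laws in (1) and (3) are given there in a sharper form. In (2) it makes no difference whether one uses $Q$ or the ground state of exponent $p$, since the latter tends to $Q$ in $H^1$.}

\begin{proposition}[Existence of $Q_b$, \cite{BMR}]\label{propBMR}
For $d\ge1$ and small $s_c>0$, there are $b>0$ and a radial solution $Q_b\in C^2\cap\dot H^1$ of \eqref{profile} of zero energy, that is, $\frac12\|\nabla Q_b\|^2=\frac1{p+1}\|Q_b\|_{L^{p+1}}^{p+1}$. As $s_c\to0$, they satisfy:
\begin{enumerate}
\item $b\to0$ and $s_c=e^{-(\pi+o(1))/b}$;
\item $\|\nabla(Q_b-Q)\|\to0$;
\item $\lim_{r\to\infty}r^\alpha|Q_b|=e^{-(\pi+o(1))/(2b)}$ and $\limsup_{r\to\infty}r^{\alpha+1}|Q_b'|<\infty$.
\end{enumerate}
\end{proposition}

The difference $f=Q_b-Q$ is bounded in $L^{p+1}$. Integrating from $r$ to $\infty$ and using Cauchy--Schwarz, we find
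\[
|f(r)|^{\frac{p+3}2}\lesssim r^{1-d}\|f\|_{L^{p+1}}^{\frac{p+1}2}\|\nabla f\|.
\]
Thus $f\to0$ uniformly on $\{r\ge1\}$ and in $H^1_{\rm loc}$. Since $p_0$ is energy-subcritical, interior elliptic regularity gives
\begin{equation}\label{conv}
Q_b\to Q\quad\text{in }L^\infty(\RR^d)\cap C^1_{\rm loc}(\RR^d).
\end{equation}

Set $U=r^{\frac{d-1}2}e^{ibr^2/4}Q_b$. Equation \eqref{profile} becomes
\begin{equation}\label{eqU}
U''=\Big(1-\frac{b^2r^2}4+\frac{(d-1)(d-3)}{4r^2}-|Q_b|^{p-1}+ibs_c\Big)U.
\end{equation}
The mass flux $\calF=\Im(\overline UU')$ vanishes at $r=0$, so
\begin{equation}\label{flux}
\calF(r)=bs_c\int_0^r|U|^2\,ds>0\qquad(r>0).
\end{equation}
By \eqref{conv} and \eqref{flux}, $Q_b$ has no zero. Hence $Q_b$ and $V$ are smooth, and we may define
\begin{equation}\label{defm}
m=\frac{U'}U=\frac{Q_b'}{Q_b}+\frac{d-1}{2r}+\frac{ibr}2,\qquad\Im m=\frac{\calF}{|U|^2}>0.
\end{equation}
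Finally, using \eqref{conv}, we fix $r_0=r_0(d)\ge1$ such that
\begin{equation}\label{r0}
|V|\le\frac18,\qquad\frac{|(d-1)(d-3)|}{4r^2}+|Q_b|^{p-1}+bs_c\le\frac1{12}\qquad\text{for }r\ge r_0.
\end{equation}

\section{Exterior ODE analysis}\label{secode}

\subsection{Monotonicity of the profile}

\begin{lemma}[Bounds for $Q_b$]\label{lemprofile}
We have
\begin{align}
&|m+1|\le\frac13&&\text{for }r_0\le r\le1/b,\label{min}\\
&\Re m\le-\frac1{4r},\qquad\Big|\frac{Q_b'}{Q_b}\Big|\lesssim\frac1{br}&&\text{for }r\ge1/b,\label{mout}
\end{align}
and, for all $r\ge0$,
\begin{equation}\label{decay}
|Q_b'|\lesssim|Q_b|\lesssim e^{-\ell/2}\la r\ra^{-\alpha},\qquad|V|+|\nabla V|\lesssim e^{-c\ell}\la r\ra^{-2}.
\end{equation}
Moreover, $Q_b''=O_b(r^{-\alpha-2})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $t=r^2/2$, denote $\pa_t$ by a dot, and put
\[
\psi=r^\alpha Q_b,\qquad y=\dot\psi/\psi,\qquad N=|\psi|^{p-1},\qquad\beta=\alpha(\alpha+2-d).
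\]
Then
\begin{equation}\label{my}
\frac{Q_b'}{Q_b}=ry-\frac\alpha r,\qquad m=r\Big(y+\frac{ib}2\Big)-\frac{1-2s_c}{2r},
\end{equation}
and \eqref{profile} takes the form
\begin{equation}\label{ric}
\dot y+y(y+ib)+\frac{s_c}ty=\frac1{2t}-\frac{\beta+N}{4t^2}.
\end{equation}
Since $\dot N=(p-1)N\Re y$, differentiation gives
\begin{equation}\label{ric2}
\ddot y+\Big(2y+ib+\frac{s_c}t\Big)\dot y=-\frac{1+\varepsilon}{2t^2},\qquad
\varepsilon:=\frac{p-1}2N\Re y-2s_cy-\frac{\beta+N}t.
\end{equation}
Our Lyapunov function is
\[
\calL=t^2|\dot y|^2+\Re y.
\]
By \eqref{ric2}, it satisfies
\begin{equation}\label{lyap}
\dot\calL=(2-2s_c-4t\Re y)\,t|\dot y|^2-\Re(\overline\varepsilon\,\dot y).
\end{equation}

\step{1. Behavior at infinity for fixed $b$.}
By Proposition \ref{propBMR}(3), $|\psi|$ has a positive limit and $y=O_b(t^{-1})$. Thus $\dot y$ and $\varepsilon$ are $O_b(t^{-1})$ as well. Write \eqref{ric2} as
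\[
\pa_t\big(t^{s_c}e^{ibt}\psi^2\dot y\big)=-\tfrac12t^{s_c-2}e^{ibt}\psi^2+O_b(t^{s_c-3}),
\]
and integrate over $[t,\infty)$. One integration by parts against $e^{ibt}$ gives $\dot y=O_b(t^{-2})$. By \eqref{my}, this proves the claim on $Q_b''$. Equation \eqref{ric} now reads $iby=\frac1{2t}+O_b(t^{-2})$, so $\calL=O_b(t^{-2})$. In particular, the inequalities
\begin{equation}\label{boot}
\calL\le\frac1{10t},\qquad N\le1
\end{equation}
hold for all large $t$.

\step{2. Bootstrap on $r\ge1/b$.}
Suppose that \eqref{boot} holds on $[t_1,\infty)$, where $t_1\ge t_b:=\frac1{2b^2}$. We improve both inequalities on this interval, with constants independent of $t_1$.

By \eqref{boot}, $t^2|\dot y|^2\le|y|+t^{-1}$. So \eqref{ric} gives $|y||y+ib|\lesssim(1+|y|)/t$. The positivity of $\Im m$ means that $\Im y>-b/2$, whence $|y+ib|\ge\max\{|y|,b/2\}$. It follows that
\begin{equation}\label{ybound}
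|y|\lesssim t^{-1/2},\qquad|y|\lesssim(bt)^{-1},\qquad|\dot y|\lesssim t^{-5/4}.
\end{equation}
Going back to \eqref{ric}, we find
\begin{equation}\label{quad}
\Big(y+\frac{ib}2\Big)^2=A+O(t^{-5/4}),\qquad A:=\frac1{2t}-\frac{b^2}4.
\end{equation}
One of the two numbers $y+\frac{ib}2\pm\sqrt A$ has modulus at least $|A|^{1/2}$, so the other is $O(t^{-5/4}|A|^{-1/2})$. The singularity of $|A|^{-1/2}$ is integrable, and rescaling $t$ by $b^{-2}$ gives
\[
\int_{t_1}^\infty|\Re y|\,dt\le\int_{t_b}^\infty\sqrt{A_+}\,dt+O(b^{-1/2})
=\int_{1/b}^{2/b}\sqrt{1-\frac{b^2r^2}4}\,dr+O(b^{-1/2})\le\frac1b.
\]
Now $\pa_t\log|\psi|=\Re y$ and $\pi>3$, so Proposition \ref{propBMR}(3) yields
\begin{equation}\label{psismall}
|\psi|\le e^{-1/(2b)}.
\end{equation}
Hence $N=o(1)$, and $|\varepsilon|^2=o(1)\,t^{-1}$ by \eqref{ybound}. Since $t\Re y\le\frac1{10}$, identity \eqref{lyap} gives
\[
\dot\calL\ge t|\dot y|^2-|\varepsilon||\dot y|\ge-\frac{|\varepsilon|^2}{4t}\ge-o(1)\,t^{-2}.
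\]
Integrating from infinity, we get $\calL\le o(1)\,t^{-1}$. Both inequalities in \eqref{boot} are thus improved. By continuity, \eqref{boot}--\eqref{psismall} hold for all $t\ge t_b$. Estimate \eqref{mout} follows from \eqref{my}, \eqref{ybound} and $r\Re y\le\frac1{5r}$.

\step{3. The region $r\le1/b$.}
At $r=1/b$, formulas \eqref{my} and \eqref{quad} give $m^2=\frac34+o(1)$. As $\Re m<0$ there, the function $n=m+1$ satisfies $|n(1/b)|<\frac13$. By \eqref{eqU} and \eqref{r0},
\[
|n'-2n+n^2|=|m'+m^2-1|\le\tfrac13\qquad\text{on }[r_0,1/b].
\]
Wherever $|n|=\frac13$, we therefore have $|n|'\ge\frac23-\frac19-\frac13>0$. So $|n|$ cannot reach $\frac13$ as $r$ decreases from $1/b$ to $r_0$, which proves \eqref{min}.

The bounds on $Q_b$ in \eqref{decay} follow from \eqref{conv} for $r\le r_0$, from \eqref{min} for $r_0\le r\le1/b$, and from \eqref{mout} and \eqref{psismall} for $r\ge1/b$. They imply $|V|+|\nabla V|\lesssim|Q_b|^{p-1}$, and hence the bound on $V$.
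\end{proof}

\subsection{Inversion of a first order operator}
After division by $Q_b$, the radial linearized equation will become a first order equation for the derivative, of the form
\begin{equation}\label{first}
f'+2mf=F,\qquad\text{that is,}\qquad(U^2f)'=U^2F.
\end{equation}
For $F\in C^1([r_0,\infty))$ we write $F^\sharp=r^{-1}|F|+|F'|$.

\begin{lemma}[Inversion and sign]\label{lemT}
\mbox{}
\begin{enumerate}
\item If $F^\sharp\in L^2([r_0,\infty),dr/r)$, then \eqref{first} has a bounded solution $TF$ on $[r_0,\infty)$. The modulus of every other solution tends to infinity as $r\to\infty$. Moreover,
\begin{equation}\label{Tbound}
|TF(r)|\lesssim\ell(r)^2\sup_{s\ge r}F^\sharp(s).
\end{equation}
\item Let $h=T1$ and $R=b^{-2}$. Then $h(R)=O(1)$ and
\begin{equation}\label{K}
K:=-2\int_{r_0}^R\Re h\,dr\ge\frac1{8b}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $U^2=e^{ibr^2/2}G$ with $G=r^{d-1}Q_b^2$, and set
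\[
TF(r)=\frac{F(r)}{ibr}+\frac1{U(r)^2}\int_r^\infty e^{ibs^2/2}\Big(\frac{GF}{ibs}\Big)'\,ds.
\]
For $s\ge r\ge1/b$, estimate \eqref{mout} gives $|G'(s)/G(s)|\lesssim(bs)^{-1}$ and $|U(s)/U(r)|^2\le(r/s)^{1/2}$. Hence
\begin{equation}\label{Tfar}
|TF(r)|\lesssim\frac{|F(r)|}{br}+\frac1{b^2}\int_r^\infty\Big(\frac rs\Big)^{1/2}F^\sharp(s)\,\frac{ds}s\qquad(r\ge1/b).
\end{equation}
By Cauchy--Schwarz, the integral converges and is bounded in $r$, and $F$ grows at most linearly. So $TF$ is well defined and bounded, and differentiation shows that it solves \eqref{first}. Any other solution differs from it by a nonzero multiple of $U^{-2}$, whose modulus tends to infinity.

For $r\ge1/b$, \eqref{Tbound} follows from \eqref{Tfar}. For $r_0\le r\le1/b$, by \eqref{min}, every solution of \eqref{first} satisfies
\begin{equation}\label{Tnear}
|f(r)|\le e^{r-1/b}|f(1/b)|+\int_r^{1/b}e^{r-s}|F(s)|\,ds.
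\end{equation}
Since $e^{r-1/b}b^{-2}\lesssim r^2$ in this range, \eqref{Tbound} holds there too.

(2) By \eqref{Tfar}, $|h|\lesssim b^{-2}r^{-1}$ for $r\ge1/b$, so $h(R)=O(1)$. The function $h+\frac12$ solves \eqref{first} with $F=1+m$. Thus \eqref{min} and \eqref{Tnear} give $|h+\frac12|\le\frac13+o(1)$ on $[r_0,\frac1{2b}]$, and
\[
-2\int_{r_0}^{1/(2b)}\Re h\,dr\ge\frac{1-o(1)}{6b}.
\]
On the remaining interval we use only $\Re m\le0$. Multiplying $h'+2mh=1$ by $2\overline h$ and taking real parts, we obtain
\[
2\Re h=(|h|^2)'+4(\Re m)|h|^2\le(|h|^2)'.
\]
Hence $-2\int_{1/(2b)}^R\Re h\,dr\ge-|h(R)|^2$, and \eqref{K} follows.
\end{proof}

\section{Estimates for the linearized operator}\label{seclin}

From now on, $s_c<\sigma<\frac12$ and $X=(\dot H^\sigma(\RR^d))^2$. The Sobolev and H\"older inequalities give
\begin{equation}\label{sob}
\|\la x\ra^{-1/2}Z\|\lesssim_b\|Z\|_X.
\end{equation}
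Multiplication by $V$ is bounded on $X$. Indeed, $V\in W^{1,\infty}$ acts on the high frequency part of $Z$ in $H^\sigma$, and maps the low frequency part into $H^1$ by \eqref{decay} and \eqref{sob}. So $\calA$ and $\calH_b$ have the same domain $D=\{Z\in X:\calA Z\in X\}$. By elliptic regularity, $D\subset(H^2_{\rm loc})^2$.

By Proposition \ref{propBMR}(3) and Lemma \ref{lemprofile}, each symmetry mode $Z$ is smooth and satisfies $|Z|+r|\nabla Z|\lesssim_br^{-\alpha}$ for $r\ge1$. Its smooth localization to $r\sim2^k$ has norm $O_b(2^{k(s_c-\sigma)})$ in $X$, by interpolation between $L^2$ and $\dot H^1$. Summing over $k$ and using \eqref{modes}, we get $S_b\subset D$.

\subsection{The free resolvent}

\begin{lemma}[Fredholm property and gradient bound]\label{lemfred}
In the half-plane $\Im\lambda<b(\sigma-s_c)$, the spectrum of $\calH_b$ on $X$ consists of isolated eigenvalues of finite algebraic multiplicity. If $\lambda$ lies in this half-plane, $Z\in D$, and $F=(\calH_b-\lambda)Z$ satisfies $\nabla F\in L^2$, then
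\begin{equation}\label{grad}
\|\nabla Z\|\le\frac2b\,\|\nabla(F-VZ)\|<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The operator $i\calA$ generates the group
\[
(e^{it\calA}Z)(x)=e^{-\alpha bt}\big(e^{i\sigma_3(\theta(t)\Delta-t)}Z\big)(e^{-bt}x),\qquad\theta(t)=\frac{1-e^{-2bt}}{2b},
\]
which multiplies the $\dot H^s$ norm by $e^{-b(s-s_c)t}$. In the half-plane we therefore have $(\calA-\lambda)^{-1}=-i\int_0^\infty e^{it(\calA-\lambda)}dt$, and
\begin{equation}\label{res}
\|(\calA-\lambda)^{-1}F\|_{\dot H^s}\le\frac{\|F\|_{\dot H^s}}{b(s-s_c)-\Im\lambda},\qquad F\in X,\quad s\in\{\sigma,1\}.
\end{equation}

Let $Z\in D$. Pair $\sigma_3\calA Z$ with $\zeta^2Z$, where $\zeta$ is $\la x\ra^{-3/2}$ times a cutoff to a large ball. Integration by parts and Cauchy--Schwarz give
\[
\|\zeta\nabla Z\|\lesssim\|(\la x\ra\zeta+|\nabla\zeta|)Z\|+\|\zeta\calA Z\|.
\]
Removing the cutoff and using \eqref{sob} and \eqref{decay}, we obtain
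\begin{equation}\label{VZ}
\|\la x\ra^{1/2}VZ\|_{H^1}\lesssim_b\|Z\|_X+\|\calA Z\|_X.
\end{equation}
By Rellich's theorem, $V(\calA-\lambda)^{-1}$ is compact on $X$. By \eqref{res}, its norm tends to $0$ as $\Im\lambda\to-\infty$. The first claim follows from the analytic Fredholm theorem. For the second, write $Z=(\calA-\lambda)^{-1}(F-VZ)$ and use \eqref{VZ} and \eqref{res} with $s=1$.
\end{proof}

\subsection{Localization}
Define the Lipschitz weight
\[
\varphi=\exp\Big(\tfrac14\min\big\{r,\tfrac1{2b}-r\big\}\Big)\cdot\min\big\{1,(\tfrac1b-r)_+\big\}.
\]
It equals $e^{r/4}$ for $r\le\frac1{4b}$, is at least $1$ for $r\le\frac1{2b}$, and vanishes for $r\ge\frac1b$. Set
\[
\nin Z=\|\varphi Z\|_{H^1},\qquad\nout Z=\|\nabla Z\|+\|\la x\ra^{-2}Z\|.
\]

\begin{lemma}[Control by a fixed ball]\label{lemloc}
Let $|\lambda|\le\delta$ and $\Im\lambda<b(\sigma-s_c)$. If $Z\in D$ and $F=(\calH_b-\lambda)Z$ satisfies $\nabla F\in L^2$, then
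\begin{align}
b\nout Z&\lesssim\nin Z+\nout F,\label{out}\\
\nin Z&\lesssim\|Z\|_{L^2(B_{r_0})}+\nin F+e^{-c/b}\nout F.\label{in}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\la x\ra^{-2}Z\|\lesssim\|\nabla Z\|+\|Z\|_{L^2(B_1)}$. This follows from Hardy's inequality if $d\ge3$, and from integration along rays if $d\le2$. By \eqref{grad}, $\nout Z$ is finite. Splitting at $r=\frac1{2b}$ and using \eqref{decay}, we get
\[
\|\nabla(VZ)\|\lesssim\nin Z+e^{-c/b}\nout Z.
\]
Inserting this in \eqref{grad} and absorbing the last term proves \eqref{out}.

Next, pair $\sigma_3(\calH_b-\lambda)Z=\sigma_3F$ with $\varphi^2Z$ and take the real part. With $f=\varphi Z$, the result is
\[
\|f\|_{H^1}^2=\big\||\nabla\varphi|Z\big\|^2+\Re\int\sigma_3\big(ib\,x\cdot\nabla f+(V-\lambda)f-\varphi F\big)\cdot\overline f\,dx.
\]
As $br\le1$ on the support of $f$, the transport term is at most $\frac12\|f\|_{H^1}^2$. We have $|\nabla\varphi|=\varphi/4$ for $r<\frac1b-1$, and $|\nabla\varphi|\lesssim e^{-1/(8b)}$ on the rest of the support. With \eqref{r0} and $|\lambda|\le\frac18$, this gives
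\[
\tfrac12\|f\|_{H^1}^2\le\big(\tfrac1{16}+\tfrac18+\tfrac18\big)\|f\|^2+\|\varphi F\|\|f\|+O\big(\|Z\|_{L^2(B_{r_0})}^2+e^{-c/b}\nout Z^2\big).
\]
Together with \eqref{out}, this proves \eqref{in}.
\end{proof}

\begin{definition}
Consider a sequence $s_c\to0$, along which $\sigma$ may vary. A corresponding sequence of functions $Z\in D$ is \emph{localized} if $\nin Z=O(1)$ and $\nout Z=O(b^{-k})$ for some fixed $k$.
\end{definition}

In Lemma \ref{lemloc}, if $F$ is localized and $Z$ is bounded in $L^2(B_{r_0})$, then $Z$ is localized. By \eqref{modes} and \eqref{conv}, this applies first to $\Theta_b$ and $\Gamma_{j,b}$, and then to $\Xi_b$. So the symmetry modes are localized.

\subsection{The symplectic form}
Fix a radial $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Define the antisymmetric bilinear forms
\[
J(Z,Y)=Z^2Y^1-Z^1Y^2,\qquad\omega(Z,Y)=\int\chi(8bx)\,J(Z,Y)\,dx.
\]
Note that $J(Z,\Theta_b)=\overline{Q_b}Z^1+Q_bZ^2$ is the linearized mass density.

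\begin{lemma}[Approximate invariance of $\omega$]\label{lemomega}
If $Z$ and $Y$ are localized, then
\begin{equation}\label{ham}
\omega(\calH_bZ,Y)+\omega(Z,\calH_bY)=O(e^{-c/b}).
\end{equation}
If moreover $Z\to Z_0$ and $Y\to Y_0$ in $L^2_{\rm loc}$, then $\omega(Z,Y)\to\int J(Z_0,Y_0)\,dx$. Finally,
\begin{equation}\label{iso}
\omega(Z,Y)=O(e^{-c/b})\qquad\text{for }Z,Y\in\{\Theta_b,\Xi_b,\Gamma_{1,b},\dots,\Gamma_{d,b}\}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $V-\sigma_3$ has zero trace, and $2\alpha=d-2s_c$. Hence, with $J=J(Z,Y)$,
\begin{multline*}
J(\calH_bZ,Y)+J(Z,\calH_bY)\\
=\operatorname{div}\big(Z^1\nabla Y^2+Z^2\nabla Y^1-Y^1\nabla Z^2-Y^2\nabla Z^1+ibxJ\big)-2ibs_cJ.
\end{multline*}
Integrate against $\chi(8bx)$. On its support $\varphi=e^{r/4}$, and on the support of its gradient $\varphi\ge e^{1/(32b)}$. Since $s_c\le e^{-1/b}$, we obtain \eqref{ham}. The uniform bound with weight $e^{r/4}$ also gives the convergence statement.

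For two distinct eigenfunctions in \eqref{basis}, the sum of the eigenvalues has modulus at least $b$. So their pairing is $O(e^{-c/b})$ by \eqref{ham}. The pairing of any function with itself is zero. Expressing $\Xi_b$ through these eigenfunctions costs only a factor $b^{-1}$, which proves \eqref{iso}.
\end{proof}

\part{Application}

\section{Reduction to an exponentially small eigenvalue}\label{secred}

\begin{proposition}[Shape of an additional mode]\label{propred}
Suppose that, along a sequence $s_c\to0$, there are $\sigma\in(s_c,\frac12)$, $\lambda\in\CC$ and $Z\in D\setminus S_b$ with
\[
|\lambda|\le\delta,\qquad\Im\lambda<b(\sigma-s_c),\qquad(\calH_b-\lambda)Z\in S_b.
\]
Then, along a subsequence, $\lambda=O(e^{-c/b})$ and there is a localized radial $Y$ such that
\begin{equation}\label{Y}
(\calH_b-\lambda)Y=\Theta_b,\qquad\omega(Y,\Theta_b)=-\tfrac12b^2\|xQ\|^2(1+o(1)).
\end{equation}
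\end{proposition}

\begin{proof}
\underline{1. Compactness modulo $S_b$.}
The space $S_b$ is invariant under $\calH_b$. After subtracting an element of $S_b$, we may thus assume that $Z$ is orthogonal to $S_b$ in $L^2(B_{r_0})$. Write
\[
(\calH_b-\lambda)Z=F=\mu\Theta_b+\nu\Xi_b+\sum_{j=1}^d\tau_j\Gamma_{j,b}.
\]
The quantity $\|Z\|_{L^2(B_{r_0})}+|\mu|+|\nu|+|\tau|$ is nonzero, since otherwise $Z=0$ by Lemma \ref{lemloc}. We normalize it to be $1$. Then $F$ is localized, and so is $Z$.

Along a subsequence, $(\lambda,\mu,\nu,\tau)\to(\lambda_0,\mu_0,\nu_0,\tau_0)$, and $Z$ converges in $L^2_{\rm loc}$ to some $Z_0\in(H^1)^2$. By \eqref{conv},
\[
(\calH_0-\lambda_0)Z_0=F_0:=\mu_0\Theta_0+\nu_0\Xi_0+\sum_j\tau_{0,j}\Gamma_{j,0}.
\]
The orthogonality and the normalization pass to the limit. They imply $Z_0\notin S_0$. Indeed, otherwise $Z_0$ would vanish on $B_{r_0}$, hence so would $F_0$, contradicting the normalization.

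If $\lambda_0\ne0$, then $\calH_0-\lambda_0$ is injective by \eqref{gap}, so it maps the finite-dimensional space $S_0$ onto itself. This would force $Z_0\in S_0$. Therefore $\lambda_0=0$, and \eqref{chain} gives
\begin{equation}\label{limit}
Z_0\in\big(\tfrac18\nu_0r^2+\tfrac12\tau_0\cdot x\big)\Theta_0+S_0,\qquad(\nu_0,\tau_0)\ne0.
\end{equation}

\step{2. Pairing with the symmetry modes.}
The form $\int J$ vanishes on $S_0\times S_0$, and $J(f\Theta_0,Y)=-fQ(Y^1+Y^2)$ for scalar $f$. By Lemma \ref{lemomega}, \eqref{limit} and an integration by parts,
\begin{equation}\label{pairlim}
\omega(Z,\Gamma_{j,b})\to\tfrac12\tau_{0,j}\|Q\|^2,\qquad\omega(Z,\Xi_b)\to\tfrac18\nu_0\|xQ\|^2.
\end{equation}
Now apply \eqref{ham} to $Z$ and each eigenfunction in \eqref{basis}. The contribution of $F$ is controlled by \eqref{iso}, so the quantities
\[
(\lambda-ib)\,\omega(Z,\Gamma_{j,b}),\qquad(\lambda-2ib)\,\omega(Z,\Theta_b-2ib\,\Xi_b),\qquad\lambda\,\omega(Z,\Theta_b)
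\]
are all $O(e^{-c/b})$. Since $\Im\lambda<b/2$, the first two prefactors have modulus at least $b/2$. The first bound and \eqref{pairlim} give $\tau_0=0$, so that $\nu_0\ne0$. The second then gives
\begin{equation}\label{massZ}
\omega(Z,\Theta_b)=\tfrac i4b\,\nu_0\|xQ\|^2(1+o(1)).
\end{equation}
The third now gives $\lambda=O(e^{-c/b})$.

\step{3. Definition of $Y$.}
Let $Z_{\rm rad}$ be the average of $Z$ over the orthogonal group. It is localized, it satisfies \eqref{massZ}, and $(\calH_b-\lambda)Z_{\rm rad}=\mu\Theta_b+\nu\Xi_b$. Set
\[
Y=\frac{\nu\,\Xi_b+(\lambda+2ib)Z_{\rm rad}}{\nu+(\lambda+2ib)\mu}.
\]
The denominator tends to $\nu_0\neq0$, so $Y$ is localized. The equation in \eqref{Y} follows from $(\calH_b-\lambda)\Xi_b=\Theta_b-(\lambda+2ib)\Xi_b$. The value of $\omega(Y,\Theta_b)$ follows from \eqref{iso} and \eqref{massZ}.
\end{proof}

\section{Sign of the small eigenvalue}\label{secsign}

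\subsection{The linearized mass balance}

\begin{proposition}[Flux identity]\label{propflux}
Suppose that, along a sequence $s_c\to0$, we have $\lambda=O(e^{-c/b})$ and $(\calH_b-\lambda)Y=\Theta_b$, where $Y$ is radial and localized. Then, with $K$ as in \eqref{K},
\begin{equation}\label{balance}
(\lambda+2ibs_c)\big(\omega(Y,\Theta_b)+O(e^{-c/b})\big)=-2ibs_cK\|Q\|^2(1+o(1)).
\end{equation}
\end{proposition}

\begin{proof}
\underline{1. Division by the profile.}
The function $Y$ is smooth by elliptic regularity. Write
\[
Y=(Q_bu,\overline{Q_bv}),\qquad a=u+\overline v,\qquad g=\tfrac{p-1}2|Q_b|^{p-1},
\]
so that $J(Y,\Theta_b)=|Q_b|^2a$. By \eqref{profile} and \eqref{defm}, the equation for $Y$ becomes
\begin{equation}\label{uv}
\begin{aligned}
u''+2mu'&=1+F_1,&\qquad F_1&=\lambda u-ga,\\
v''+2mv'&=1+F_2,&F_2&=-\overline\lambda v-g\overline a.
\end{aligned}
\end{equation}
The first line can be written as $(|U|^2u')'=|U|^2(1+F_1)-2i\calF u'$, and similarly for the second. Since $F_1-\overline{F_2}=\lambda a$ and $\calF'=bs_c|U|^2$, we deduce
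\[
\big(|U|^2(u'-\overline v')+2i\calF a\big)'=(\lambda+2ibs_c)|U|^2a.
\]
We integrate from $0$ to $R=b^{-2}$. The boundary term at $0$ vanishes, so \eqref{flux} and \eqref{defm} give the exact identity
\begin{equation}\label{exact}
(\lambda+2ibs_c)\int_{B_R}J(Y,\Theta_b)\,dx=2ibs_c\|Q_b\|_{L^2(B_R)}^2\Big(a+\frac{u'-\overline v'}{2i\Im m}\Big)(R).
\end{equation}

Since $Y$ is localized, \eqref{decay} shows that the integral on the left equals $\omega(Y,\Theta_b)+O(e^{-c/b})$. By \eqref{conv} and \eqref{decay}, $\|Q_b\|_{L^2(B_R)}\to\|Q\|$. By \eqref{defm} and \eqref{mout}, $\Im m(R)=\frac1{2b}+O(b)$. As $K\to\infty$, it remains to prove that
\begin{equation}\label{goal}
a(R)=-K+O(1),\qquad|u'(R)|+|v'(R)|=O(1).
\end{equation}

\step{2. Comparison of $u'$ and $v'$ with $h$.}
Let $w=u^\sharp+v^\sharp$ on $[r_0,\infty)$. By Proposition \ref{propBMR}(3), we have $|Q_b|w\lesssim_b|\nabla Y|+r^{-1}|Y|$ and $r^{-1}\lesssim_br^{d-1}|Q_b|^2$. Thus $w\in L^2(dr/r)$, by \eqref{sob} and $\nabla Y\in L^2$. By \eqref{decay} and the assumption on $\lambda$, we have $|\lambda|+g+r|g'|\lesssim e^{-c\ell}$, so
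\begin{equation}\label{Fsharp}
F_1^\sharp+F_2^\sharp\lesssim e^{-c\ell}w.
\end{equation}
We fix this value of $c$. Lemma \ref{lemT} applies to \eqref{uv}. Neither $|u'|$ nor $|v'|$ tends to infinity, because $w\in L^2(dr/r)$. Therefore
\begin{equation}\label{uT}
u'=h+TF_1,\qquad v'=h+TF_2.
\end{equation}
In particular $u'$ and $v'$ are bounded, and hence so is $w$.

Let $r_1\ge\max\{r_0,2/c\}$ be a constant to be chosen, take $1/b\ge r_1$, and put $M=\sup_{r\ge r_1}\ell^{-2}w<\infty$. The function $\ell^2e^{-c\ell}$ is nonincreasing on $[r_1,\infty)$. So \eqref{Tbound} and \eqref{Fsharp} give
\begin{equation}\label{TF}
|h|\lesssim\ell^2,\qquad|TF_1|+|TF_2|\lesssim M\ell^4e^{-c\ell}\qquad(r\ge r_1).
\end{equation}
We also have $r^{-1}|u(r)|\le|u(r_1)|+\sup_{[r_1,r]}|u'|$, and the same for $v$. With \eqref{uT}, this yields
\[
M\lesssim1+|u(r_1)|+|v(r_1)|+r_1^2e^{-cr_1}M,
\]
with a constant independent of $r_1$. We fix $r_1$ large enough to absorb the last term. The values $u(r_1)$ and $v(r_1)$ are $O(1)$, because $Y$ is radial and bounded in $H^1_{\rm loc}$, and $Q_b(r_1)\to Q(r_1)>0$. Hence $M=O(1)$.

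The second bound in \eqref{goal} now follows from \eqref{uT}, \eqref{TF} and $h(R)=O(1)$. For the first, note that $a'=2\Re h+O(\ell^4e^{-c\ell})$ on $[r_1,R]$, and that the integral of the error term over this interval is $O(1)$. Since $a(r_1)=O(1)$ and $h=O(1)$ on $[r_0,r_1]$, we get $a(R)=-K+O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\delta$ from \eqref{gap}. By Proposition \ref{propBMR}(1), $\epsilon^*(s_c)\to0$, so $\sigma<\frac12$ and $2b\le\delta$ for small $s_c$. We claim that if $s_c$ is small enough, $0<\sigma-s_c\le\epsilon^*(s_c)$, $|\lambda|\le\delta$ and $\Im\lambda<b(\sigma-s_c)$, then
\begin{equation}\label{claim}
Z\in D,\quad(\calH_b-\lambda)Z\in S_b\qquad\Longrightarrow\qquad Z\in S_b.
\end{equation}

Suppose that this fails along a sequence $s_c\to0$. Propositions \ref{propred} and \ref{propflux} then apply along a subsequence. Inserting \eqref{Y} in \eqref{balance}, we find
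\[
\lambda+2ibs_c=\frac{4is_cK}b\,\frac{\|Q\|^2}{\|xQ\|^2}\,(1+o(1)).
\]
The number $K$ is real and at least $\frac1{8b}$. Hence
\[
\Im\lambda\ge\Big(\frac12-o(1)\Big)\frac{\|Q\|^2}{\|xQ\|^2}\,b^{-2}s_c=(2-o(1))\,b\,\epsilon^*(s_c).
\]
This contradicts $\Im\lambda<b\,\epsilon^*(s_c)$ and proves \eqref{claim}.

By Lemma \ref{lemfred}, each spectral point $\lambda$ in the region of the theorem is a discrete eigenvalue, and the range of its Riesz projection is $\bigcup_k\ker(\calH_b-\lambda)^k$. By \eqref{claim} and induction on $k$, this range lies in $S_b$. On the other hand, $S_b\subset D$ has dimension $d+2$ by \eqref{conv}, so \eqref{basis} is a basis of $S_b$ made of eigenfunctions. Their eigenvalues $0$, $-bi$, $-2bi$ lie in the region and occur $1$, $d$, $1$ times respectively. The theorem follows.\qed

\end{document}
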